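\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wl}[1]{\langle #1\rangle}

\title{Global Existence and Stationary Solutions for Two-Dimensional Stochastic Compressible Navier-Stokes Equations with Large Initial Data}
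\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic compressible Navier-Stokes equations on the two-dimensional torus, driven by a solenoidal body force that is white in time. For the bulk viscosity $\rho^\beta$ and the pressure $\rho^\ga$, with any $\beta>1$ and $\ga>1$, we prove that strong solutions are global almost surely, whatever the size of the data and of the noise. The maximum of the density has a stretched exponential moment that is bounded uniformly in time. For odd forcing we then construct statistically stationary solutions with bounded density and $H^1$ velocity. For a large constant bulk viscosity, we show that with high probability the lifespan is exponential in a power of that viscosity.
\end{abstract}

\section{Introduction and main results}

A viscous barotropic gas on $\T^2=\R^2/\mathbb{Z}^2$, stirred by a random body force, is governed by
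\begin{equation}\label{ns}
\begin{cases}
d\rho+\div(\rho u)\,dt=0,\\
d(\rho u)+\big[\div(\rho u\otimes u)-\mu\Delta u-\na((\mu+\lambda)\div u)+\na P\big]dt=\rho\,dW.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and $P=\rho^\ga$ with $\ga>1$. The shear viscosity $\mu$ is a positive constant. The bulk viscosity obeys one of the two laws
\[
\text{(V)}\quad \lambda=\rho^\beta,\ \ \beta>1,\qquad\qquad
\text{(C)}\quad \lambda\ \text{is a non-negative constant},
\]
and we put $\nu=\nu(\rho)\triangleq2\mu+\lambda$. The noise is built from independent Brownian motions $w_k$:
\begin{equation}\label{noise}
W=\sum_{k\ge1}f_k(x)w_k(t),\qquad \div f_k=0,\qquad \Gamma\triangleq\sum_{k\ge1}\|f_k\|_{H^4}^2<\infty .
\end{equation}
The initial data $(\rho_0,u_0)$ are deterministic and satisfy
\begin{equation}\label{data}
\rho_0,u_0\in H^3,\qquad \inf\rho_0>0,\qquad \int_{\T^2}\rho_0\,dx=1.
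\end{equation}
The value of the mass only affects constants.

Without noise, large solutions in two dimensions are by now well understood for both laws. For (V), Vaigant--Kazhikhov \cite{VK} proved global regularity when $\beta>3$, and Huang--Li \cite{HL} when $\beta>4/3$; time-uniform bounds in the presence of potential forces are due to Fan--Li--Wang \cite{FLW}. Recently Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} reached every $\beta>1$, and Fan--Huang--Lei \cite{FHL} and Li--Liang--Ye \cite{LLY} obtained global existence at $\beta=1$. For (C) with $\nu$ large, Danchin--Mucha \cite{DM}, building on Desjardins \cite{D}, constructed global solutions when $\nu^{1/2}\|\div u_0\|_{L^2}$ is bounded. Lei--Xiong \cite{LX} removed this restriction and treated bounded domains.

Much less is known with noise. In several dimensions there are global finite energy weak solutions \cite{FMN,BH} and local strong solutions \cite{BFH}. The existence result closest to ours is that of Tornatore \cite{To}, who constructed global solutions of the periodic two-dimensional problem by the method of \cite{VK}, which needs $\beta>3$. As for long times, Coti Zelati--Glatt-Holtz--Trivisa \cite{CGT} found an invariant measure in one dimension for a linear pressure. Breit--Feireisl--Hofmanov\'a--Maslowski \cite{BFHM} constructed stationary solutions in three dimensions, but these are finite energy weak solutions, whose density is not known to be bounded. For incompressible planar flows, by contrast, stationary regimes have long been available within the class of regular solutions \cite{Fl}. To our knowledge it has remained open whether a multi-dimensional compressible flow under white noise obeys any time-uniform pointwise bound on its density, and whether it has a stationary regime with bounded density. We answer both questions for the law (V), in the whole range $\beta>1$, $\ga>1$.

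We first fix some notation. Spatial integrals and norms are over $\T^2$ unless stated otherwise, and $\ol g\triangleq\int g\,dx$. We write $\dot g\triangleq g_t+u\cdot\na g$ and $\na^\bot\triangleq(-\partial_2,\partial_1)$. The vorticity, the effective viscous flux and the acceleration are
\begin{equation}\label{flux}
\omega\triangleq\curl u=\na^\bot\cdot u,\qquad G\triangleq\nu\div u-P,\qquad \rho a\triangleq\na G+\mu\na^\bot\omega .
\end{equation}
For $\rho>0$, the momentum equation thus reads $du=(a-u\cdot\na u)dt+dW$. We measure a solution on $[t,t+1]$ by
\[
\cN(t)\triangleq\operatorname*{ess\,sup}_{[t,t+1]}\|\rho\|_{L^\infty}
+\log\Big(e+\operatorname*{ess\,sup}_{[t,t+1]}\|\na u\|_{L^2}^2+\int_t^{t+1}\|(G,\omega)\|_{H^1}^2ds\Big).
\]

\begin{definition}
A strong solution up to a stopping time $\tau$ is an adapted solution of \eqref{ns} such that, almost surely and for all $T<\tau$,
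\[
\rho>0,\qquad \rho\in C([0,T];H^3),\qquad u\in C([0,T];H^3)\cap L^2(0,T;H^4).
\]
It is global if $\tau=\infty$ almost surely.
\end{definition}

\begin{definition}
A stationary solution is a random triple $(\rho,u,W)$ on $\T^2\times\R$, where $W$ is a two-sided Wiener process of the form \eqref{noise}, with the following properties.

\textup{(1)} Almost surely, $\rho\ge0$, $\ol\rho=1$, $u\in L^\infty_{loc}(\R;H^1)$, $\cN(t)<\infty$ for all $t$, and in the sense of distributions $\rho_t+\div(\rho u)=0$ and
\begin{equation}\label{path}
\partial_t\big(\rho(u-W)\big)+\partial_j\big(\rho u^j(u-W)\big)+\rho u\cdot\na W=\na G+\mu\na^\bot\omega .
\end{equation}

\textup{(2)} For each $t$, the increments of $W$ after $t$ are independent of $(\rho,u)$ and of the increments of $W$ before $t$.

\textup{(3)} The law of $(\rho(\cdot+s),u(\cdot+s),W(\cdot+s)-W(s))$ does not depend on $s$.
\end{definition}

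Equation \eqref{path} is $\eqref{ns}_2$ with $\rho\,dW$ integrated by parts. Our first theorem gives global existence.

\begin{theorem}\label{th1}
Assume \textup{(V)}, \eqref{noise} and \eqref{data}. Then \eqref{ns} has a unique global strong solution with initial data $(\rho_0,u_0)$.
\end{theorem}

The second theorem shows that the solution eventually obeys a bound that does not depend on its initial data.

\begin{theorem}\label{th2}
There are constants $\delta=\delta(\beta,\ga)>0$ and $C=C(\beta,\ga,\mu,\Gamma)$ such that the solution of Theorem \ref{th1} satisfies
\begin{equation}\label{mom}
\sup_{t\ge0}\E\exp\big(\cN(t)^\delta\big)<\infty,\qquad \sup_{t\ge t_0}\E\exp\big(\cN(t)^\delta\big)\le C,
\end{equation}
where $t_0$ depends on the data only through $\|\rho_0\|_{L^\infty}$ and $\|\na u_0\|_{L^2}$. Moreover, almost surely, $\|\rho(t)\|_{L^\infty}\le(\log t)^{1/\delta}$ for all large $t$.
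\end{theorem}

These bounds lead to stationary flows with bounded density.

\begin{theorem}\label{th3}
Assume \textup{(V)} and \eqref{noise}, and let $f_k(-x)=-f_k(x)$ for all $k$. Then \eqref{ns} has a stationary solution, and this solution satisfies $\E\exp(\cN(0)^\delta)<\infty$ with $\delta$ as in Theorem \ref{th2}.
\end{theorem}

The same estimates apply to constant viscosities.

\begin{theorem}\label{th4}
Assume \textup{(C)}, \eqref{noise} and \eqref{data}. There are $\delta=\delta(\ga)>0$ and $\nu_1$, depending only on $\ga$, $\mu$, $\Gamma$, $\|\rho_0\|_{L^\infty}$ and $\|\na u_0\|_{L^2}$, such that for $\nu\ge\nu_1$ the lifespan $\tau$ of the strong solution satisfies
\[
\PP\big(\tau>e^{\nu^\delta}\big)\ge1-e^{-\nu^\delta}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{th1} brings the stochastic problem to the range $\beta>1$ of \cite{FJLL1,FJLL2}. Theorems \ref{th2} and \ref{th3} appear to be new for every $\beta$. None of the results requires small data or small noise, and (V) involves no large parameter.
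\end{remark}

\begin{remark}
On the torus the total momentum is a martingale that nothing damps. The oddness in Theorem \ref{th3} keeps it equal to zero; a symmetry class is also used in \cite{BFHM}. Theorems \ref{th1}, \ref{th2} and \ref{th4} need no symmetry.
\end{remark}

\begin{remark}
The condition $\div f_k=0$ is used throughout. The bounds \eqref{mom} are independent of $\inf\rho_0$, but the higher order estimates are not. We do not prove that the stationary law is unique, nor that it is carried by strong solutions.
\end{remark}

Let us describe the proofs. Set $\theta\triangleq2\mu\log\rho+\rho^\beta/\beta$ under (V) and $\theta\triangleq\nu\log\rho$ under (C). Then
\begin{equation}\label{theta}
\dot\theta+P=-G .
\end{equation}
We start from the idea of Lei--Xiong \cite{LX}. The $H^1$ norm of the velocity may be very large, but only its logarithm enters the bound for the time integral of $G$, and in the damped equation \eqref{theta} this loss is beaten by a large bulk viscosity. White noise eventually exceeds every threshold, so we run this argument on each unit time interval at a random density level $R$, with $R^\beta$ as the large viscosity. We show that the level drops whenever the noise on that interval is at most a small power of $R$ (Proposition \ref{prop}). This requires a logarithmic $H^1$ estimate that is almost linear in $R$. For it we use the flux identity of \cite{HL}, Lebesgue exponents of size $\log R$ as in \cite{FJLL2}, and the pressure integral $\int P^2/\nu\,dx$ as in \cite{FHL}.

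The main obstacle is the pointwise control of $G$. For $\beta$ near $1$, the deterministic proofs \cite{FJLL2,FHL,LLY} rely on Hoff's estimate \cite{H} for the gradient of the acceleration. With noise, that estimate contains the It\^o correction $\sum_k\int\rho^{-1}|\Delta f_k|^2dx$, which we cannot control before the density is bounded from below. The commutator representation of $G$ avoids this estimate, but in \cite{HL} it yields only $\beta>4/3$. Our way out is to split $G$ at a moving length scale, slightly below $\|\na u\|_{L^2}^{-1}$. Below this scale $G$ is a material derivative up to small errors, and above it $G$ is controlled by its $H^1$ norm (Lemma \ref{lflux}).

Finally, a stationary limit has no initial time at which the density is known to be compact, and under (V) the defect functional of Lions \cite{L} is not monotone. We replace it by a functional that is monotone (Lemma \ref{ldef}).

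Section 2 collects known facts. The density is bounded in Section 3, and higher order norms in Section 4. Section 5 contains the proofs of the theorems.

\section{Preliminaries}

The field $v=u-W$ solves
\begin{equation}\label{veq}
v_t-\rho^{-1}\big(\mu\Delta v+(\mu+\lambda)\na\div v\big)=-u\cdot\na u+\rho^{-1}\big(\div u\,\na\lambda-\na P+\mu\Delta W\big).
\end{equation}
For each path $W\in C([0,\infty);H^4)$, this equation and $\eqref{ns}_1$ form a deterministic hyperbolic-parabolic system in which no time derivative of $W$ occurs. The classical iteration (see \cite{MN}), with bounds in $H^3$ and contraction in $L^2$, gives a unique local solution. Its restriction to $[0,t]$ depends continuously on $W|_{[0,t]}$, so it is adapted. We record the outcome.

\begin{lemma}\label{local}
Under \eqref{noise} and \eqref{data}, there is a unique maximal strong solution, with lifespan $\tau>0$. On $\{\tau<\infty\}$, the quantity $\|\rho\|_{H^3}+\|u\|_{H^3}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,\tau)$.
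\end{lemma}

Next come the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities, the Jacobian estimate \cite{CLMS}, and the logarithmic inequality of Beale--Kato--Majda type (see \cite[Section 2]{FHL}).

\begin{lemma}
There is an absolute constant $C$ such that, for $2\le p<\infty$,
\begin{gather}
\|g\|_{L^p}\le C\sqrt p\,\|g\|_{L^2}^{2/p}\|g\|_{H^1}^{1-2/p},\qquad
\|\na^2\Delta^{-1}(g-\ol g)\|_{L^p}\le Cp\|g\|_{L^p},\label{gn}\\
\Big|\int g\det\na u\,dx\Big|\le C\|\na g\|_{L^2}\|\na u\|_{L^2}^2,\label{jac}\\
\|\na u\|_{L^\infty}\le C\|(\div u,\curl u)\|_{L^\infty}\log(e+\|\na^2u\|_{L^4})+C\|\na u\|_{L^2}+C.\label{bkm}
\end{gather}
\end{lemma}

The Poincar\'e constant for a weight $\rho$ grows only logarithmically with $\sup\rho$.

\begin{lemma}
Let $\ell=\log R\ge2$, $0\le\rho\le2R$, $\ol\rho=1$ and $\int\rho u\,dx=0$. Then, for $2\le p<\infty$,
\begin{equation}\label{poin}
\|\rho\|_{L^{\ell/(\ell-1)}}\le C,\qquad \int\rho|u|^2dx\le C\ell\|\na u\|_{L^2}^2,\qquad \|u\|_{L^p}\le C\sqrt{p+\ell}\,\|\na u\|_{L^2}.
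\end{equation}
\end{lemma}
\begin{proof}
The first norm is at most $(2R)^{1/\ell}$. Hence
\[
\int\rho|u|^2dx+|\ol u|^2=\int\rho|u-\ol u|^2dx\le C\|u-\ol u\|_{L^{2\ell}}^2,
\]
and \eqref{gn} gives the other two bounds.
\end{proof}

We also need a version of the Brezis--Gallouet inequality \cite{BG}.

\begin{lemma}
If $\ol g=0$ and $\kappa,r>0$, then
\begin{equation}\label{bg}
\|e^{r^2\Delta}g\|_{L^\infty}\le C\kappa\|g\|_{L^2}+C\|\na g\|_{L^2}\log^{1/2}\Big(e+\frac1{\kappa r}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Split $\sum_{k\ne0}e^{-4\pi^2r^2|k|^2}|\hat g(k)|$ at $|k|=\kappa$ and apply the Cauchy--Schwarz inequality to each part.
\end{proof}

We denote the quadratic variation of a martingale $M$ by $[M]$.

\begin{lemma}\label{mart}
Let $M$ be a continuous local martingale on a stochastic interval, with values in a Hilbert space and $M_0=0$. There are absolute constants $C,c>0$ such that, for $y\ge1$, the following hold.

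\textup{(1)} If $[M]\le A$, then $\PP(\sup_t\|M_t\|>y)\le Ce^{-cy^2/A}$.

\textup{(2)} In general, $\PP\big(\sup_t\|M_t\|(1+[M]_t)^{-2/3}>y\big)\le Ce^{-cy^2}$.
\end{lemma}
\begin{proof}
Part (1) is the exponential martingale inequality \cite{KS}. Apply it to $M$ stopped when $1+[M]$ reaches $2^{k+1}$. This bounds the probability in (2) by $\sum_{k\ge0}C\exp(-cy^22^{k/3})$.
\end{proof}

The last fact is the renormalization property of DiPerna--Lions \cite{DL}.

\begin{lemma}\label{ren}
Let $u\in L^2_tH^1_x$, and let a bounded vector function $g$ satisfy $g_t+\partial_j(u^jg)=S\in L^1_{t,x}$. If $\Psi$ is $C^1$ near the closure of the range of $g$, then
\[
\Psi(g)_t+\div(\Psi(g)u)=\na\Psi(g)\cdot S+\big(\Psi(g)-g\cdot\na\Psi(g)\big)\div u .
\]
By approximation, this also holds for $\Psi(\rho)=\rho\log\rho$ if $\rho\ge0$ is a bounded solution of $\eqref{ns}_1$.
\end{lemma}

\section{A Priori Estimates (I): Upper Bound of the density}

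Let $(\rho,u)$ be the maximal solution of Lemma \ref{local}. Put $U=\int\rho u\,dx$ and $\xi=\int_0^tU\,ds$. The pair $(\rho(x+\xi,t),u(x+\xi,t)-U)$ solves \eqref{ns} with $f_k$ replaced by $f_k(\cdot+\xi)-\int\rho f_k\,dx$. These coefficients are adapted and solenoidal, and the sum of their squared $H^4$ norms is at most $C\Gamma$. The change of frame leaves $\cN$ unchanged. In this section we work in the moving frame and keep the same letters, so that
\[
\int\rho u\,dx=0 .
\]

Under (V), any large number $R$ may serve as a density level. Under (C), we set $\beta\triangleq2\ga$ and use only the level $R\triangleq\nu^{1/\beta}$. Constants $C,c$ depend only on $\beta,\ga,\mu,\Gamma$. We write $\ell=\log R$, and $X\lesssim Y$ means $X\le C\ell^CY$.

We introduce
\begin{gather*}
K\triangleq\int\rho|u|^2dx,\qquad D\triangleq\int\big(\nu(\div u)^2+\mu\omega^2\big)dx,\qquad J\triangleq\int\frac{P^2}{\nu}dx,\qquad Z\triangleq\|\sqrt\rho\,a\|_{L^2},\\
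B^2\triangleq e^2+\int\Big(\frac{G^2+P^2}{\nu}+\mu\omega^2\Big)dx,\qquad H\triangleq\|\na G\|_{L^2}+\|\na\omega\|_{L^2}+B .
\end{gather*}
The energy that we track depends on the exponents:
\[
\begin{aligned}
&\cE\triangleq\tfrac12K+\tfrac{1}{\ga-1}\ol P,&&\sigma\triangleq0,&&\text{if }\ga\ge\beta,\\
&\cE\triangleq\tfrac12K,&&\sigma\triangleq(2\ga-\beta-1)_+,&&\text{if }\ga<\beta.
\end{aligned}
\]
With $m\triangleq\min\{\beta,\ga\}$, we have $\sigma<m-1$ in both cases. We fix
\begin{equation}\label{exps}
\ep\triangleq\tfrac1{20}\min\{1,m-1-\sigma\},\qquad\eta\triangleq\sigma+9\ep,\qquad\text{so that}\quad1+\eta+11\ep\le m .
\end{equation}
Let $\cS(R)$ be the set of states for which
\[
\|\rho\|_{L^\infty}\le R,\qquad\cE\le R^\eta,\qquad\log B\le R^{1+\eta+\ep}.
\]

Next we measure the noise on $[n,n+1]$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. Put $\zeta\triangleq\na\Delta^{-1}(\chi(\rho)-\ol{\chi(\rho)})$, so that $\|\zeta\|_{L^\infty}\le C$. For $n\le t<\tau$, define
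\[
\begin{aligned}
z&\triangleq\sum_k\int_n^tf_k\,dw_k,& N&\triangleq\sum_k\int_n^t\frac{2\mu}{B^2}\Big(\int\omega\curl f_k\,dx\Big)dw_k,\\
M&\triangleq\sum_k\int_n^t\Big(\int\rho u\cdot f_k\,dx\Big)dw_k,\quad& Q&\triangleq\sum_k\int_n^t\Big(\int\rho\zeta\cdot f_k\,dx\Big)dw_k,
\end{aligned}
\]
and
\[
\Xi_n\triangleq1+\sup_{n\le t\le n+1,\ t<\tau}\Big(\|z\|_{C^1}+|N|+|Q|+\frac{|M|}{(1+[M])^{2/3}}\Big),
\]
with $\Xi_n=1$ if $\tau\le n$. The quadratic variations of $N$, of $Q$, and of $z$ in $H^4$ are at most $C$ on this interval. Lemma \ref{mart} therefore gives
\begin{equation}\label{tail}
\PP(\Xi_n>y)\le Ce^{-cy^2}\qquad\text{for all }n\text{ and }y .
\end{equation}
None of these processes involves $R$. The estimates below are pathwise consequences of finitely many It\^o identities, so $R$ is allowed to depend on the path.

The goal of this section is the following statement.

\begin{proposition}\label{prop}
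There is $R_0=R_0(\beta,\ga,\mu,\Gamma)$ such that the following holds almost surely. Suppose that
\begin{equation}\label{hyp}
n<\tau,\qquad R\ge R_0,\qquad(\rho,u)(n)\in\cS(R),\qquad\Xi_n\le R^\ep .
\end{equation}
Then, on $I=[n,n+1]\cap[0,\tau)$,
\begin{equation}\label{concl}
0<\inf_{\T^2\times I}\rho\le\sup_{\T^2\times I}\rho\le\tfrac32R,\qquad\sup_I\log B\le R^\beta,\qquad\int_I(Z^2+H^2)dt\le e^{CR^\beta}.
\end{equation}
If $\tau>n+1$, then $(\rho,u)(n+1)\in\cS(R-R^{1-\beta})$.
\end{proposition}

We prove it after four lemmas. Shift time so that $n=0$, and write $\Xi=\Xi_0$. In the lemmas we assume \eqref{hyp}, with $R_0$ enlarged when needed, and we work on an interval $[0,S]\subset I$ on which
\begin{equation}\label{boot}
\rho\le2R .
\end{equation}

\begin{lemma}\label{lell}
We have $\mu\|\na u\|_{L^2}^2\le D$, and
\begin{gather}
c(1+D+J)\le B^2\le C(1+D+J),\qquad H\le C(\sqrt R\,Z+B),\label{e1}\\
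\|G\|_{L^2}\le CR^{\beta/2}B,\qquad\|G\|_{H^1}\le C\nu(0)^{1/2}H,\qquad|\ol G|\le C(H+R^{\ga-1}),\label{e2}\\
\|\na u\|_{L^4}\le CR^{\beta+\ga}(BH)^{1/2}.\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
The bounds \eqref{e1} follow from $\nu\div u=G+P$ and
\[
\|\na G\|_{L^2}^2+\mu^2\|\na\omega\|_{L^2}^2=\|\rho a\|_{L^2}^2\le2RZ^2.
\]
The first bound in \eqref{e2} holds because $\nu\le CR^\beta$. The set $\{\rho\le2\}$ has measure at least $1/2$, and $\nu\le C\nu(0)$ on it. Averaging $\ol G=G-(G-\ol G)$ over this set gives
\[
|\ol G|\le C\nu(0)^{1/2}B+C\|\na G\|_{L^2}.
\]
This proves the second bound in \eqref{e2}, and the third under (V). Under (C), we have $|\ol G|=\ol P\le CR^{\ga-1}$. Finally,
\[
\|\na u\|_{L^4}\le C\big(\nu(0)^{-1}\|G\|_{L^4}+R^\ga+\|\omega\|_{L^4}\big),
\]
so \eqref{e3} follows from \eqref{gn} and \eqref{e2}.
\end{proof}

We now estimate the energy.

\begin{lemma}\label{len}
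For $0\le t_1\le t_2\le S$,
\begin{equation}\label{intB}
\int_{t_1}^{t_2}B^2dt\le CR^\eta+CR^{\ga-1-11\ep}(t_2-t_1).
\end{equation}
If $S=1$, then $\cE(1)\le(1-R^{-\ep})R^\eta$.
\end{lemma}
\begin{proof}
It\^o's formula gives
\[
\tfrac12dK+D\,dt=\Big(\int P\div u\,dx+\tfrac12\sum_k\int\rho|f_k|^2dx\Big)dt+dM .
\]
If $\ga\ge\beta$, we use $\int P\div u\,dx=-\frac1{\ga-1}\frac{d}{dt}\ol P$. If $\ga<\beta$, then $P^2/\nu\le CR^\sigma\rho$ under either law. In that case $J\le CR^\sigma$ and $\int P\div u\,dx\le\frac12D+CR^\sigma$.

Let $\cE^*=\sup_{[0,S]}\cE$. Since $[M]\le C\cE^*$, in both cases
\begin{equation}\label{en}
\cE(t)+\frac12\int_s^tD\,dt'\le\cE(s)+\Theta\quad(0\le s\le t\le S),\qquad\Theta\triangleq CR^\sigma+CR^\ep(1+\cE^*)^{2/3}.
\end{equation}
Taking $s=0$ and using $\eta=\sigma+9\ep$, we find
\begin{equation}\label{en2}
\cE^*+\int_0^SD\,dt\le CR^\eta,\qquad\Theta\le CR^{\eta-2\ep}.
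\end{equation}
If $\ga\ge\beta$, then $J\le CR^{\ga-\beta}\ol P\le CR^{\ga-\beta+\eta}$. Thus \eqref{exps} gives $J\le CR^{\ga-1-11\ep}$ in both cases, and \eqref{intB} follows from \eqref{e1} and \eqref{en2}.

Now let $S=1$. We claim that
\begin{equation}\label{coer}
\int_0^1\cE\,dt\lesssim\int_0^1D\,dt+\Theta .
\end{equation}
By \eqref{poin}, $K\lesssim D$. It remains to bound $\int_0^1\ol P\,dt$ when $\ga\ge\beta$, in which case the law is (V). We test the momentum equation with $\zeta$, a standard device for pressure estimates (compare \cite{L,LLY}). Writing $\chi$ for $\chi(\rho)$, we get
\begin{equation}\label{bog}
d\int\rho u\cdot\zeta\,dx=\Big(\ol\chi\,\ol G-\int G\chi\,dx+\int\rho u\cdot\dot\zeta\,dx\Big)dt+dQ .
\end{equation}
We have $\chi_t=-\div(\chi u)+(\chi-\rho\chi')\div u$. Hence \eqref{gn} and \eqref{poin} give $\|\dot\zeta\|_{L^{2\ell}}\lesssim D^{1/2}$, and
\[
\Big|\int\rho u\cdot\dot\zeta\,dx\Big|\le\|\rho\|_{L^{\ell/(\ell-1)}}\|u\|_{L^{2\ell}}\|\dot\zeta\|_{L^{2\ell}}\lesssim D .
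\]
Moreover, $|\int G\chi\,dx|\le C(1+D)$ and $\frac12\le\ol\chi\le1$. Since $\beta\le\ga$,
\[
\ol G=\int\rho^\beta\div u\,dx-\ol P\le(1+\ol P)^{1/2}D^{1/2}-\ol P\le-\tfrac12\ol P+C(1+D).
\]
Finally, $|\int\rho u\cdot\zeta\,dx|+|Q|\le CK^{1/2}+R^\ep\le C\Theta$. Integrating \eqref{bog} now proves \eqref{coer}.

By \eqref{en}, $\cE(1)\le\int_0^1\cE\,dt+\Theta$ and $\int_0^1D\,dt\le2(R^\eta-\cE(1)+\Theta)$. Inserting these into \eqref{coer} yields, with $\Lambda=C\ell^C$,
\[
\cE(1)\le\Lambda\big(R^\eta-\cE(1)+2\Theta\big),\qquad\text{hence}\qquad\cE(1)\le\Big(1-\frac1{1+\Lambda}\Big)R^\eta+2\Theta .
\]
The last assertion follows from \eqref{en2} for large $R$.
\end{proof}

The next lemma is the logarithmic $H^1$ estimate.

\begin{lemma}\label{llog}
The function $L\triangleq\log B^2-N$ is absolutely continuous, and
\begin{equation}\label{logineq}
L'+\frac{Z^2}{B^2}\lesssim RB^2 .
\end{equation}
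Furthermore,
\begin{gather}
\sup_{[0,S]}\log B\le2R^{1+\eta+\ep}\le R^\beta,\qquad\int_0^S\Big(|L'|+\frac{Z^2}{B^2}\Big)dt\le CR^{\beta+\ga},\label{log1}\\
\int_{t_1}^{t_2}(H+B^2)dt\lesssim R^{1+\eta+\ep}+R^{\ga-11\ep}(t_2-t_1)\qquad(0\le t_1\le t_2\le S).\label{log2}
\end{gather}
If $S=1$, then $\log B(1)\lesssim R^{1+\eta}$.
\end{lemma}
\begin{proof}
Put $q=1+\rho\nu'/\nu\in[1,1+\beta]$. Since $\div f_k=0$, the noise does not enter the equation for $G$:
\begin{equation}\label{Geq}
\begin{aligned}
\dot G&=\nu(\div a+2\det\na u)-q\nu(\div u)^2+\ga P\div u,\\
d\omega+u\cdot\na\omega\,dt&=(\curl a-\omega\div u)dt+\sum_k\curl f_k\,dw_k .
\end{aligned}
\end{equation}
We also have $J'=-\int(2\ga-q)\nu^{-1}P^2\div u\,dx$ and $\int(G\div a+\mu\omega\curl a)dx=-Z^2$. It\^o's formula therefore gives
\[
dB^2+2Z^2dt=(I_1+I_2)dt+B^2dN,
\]
where
\begin{align*}
I_1&=\int\Big(q\frac{G^2}\nu-2qG\div u+2\ga\frac{PG}\nu-(2\ga-q)\frac{P^2}\nu\Big)\div u\,dx,\\
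I_2&=4\int G\det\na u\,dx-\mu\int\omega^2\div u\,dx+\mu\sum_k\|\curl f_k\|_{L^2}^2 .
\end{align*}
By \eqref{jac} and \eqref{gn}, $|I_2|\le CHB^2$.

To treat $I_1$, let $\phi_1=G/\sqrt\nu$ and $\phi_2=P/\sqrt\nu$. Then $\sqrt\nu\div u=\phi_1+\phi_2$ and $\|\phi_i\|_{L^2}\le B$, and
\[
I_1\le C\int|\phi_1|(\phi_1^2+\phi_2^2)dx-\int(2\ga-q)\frac P\nu\phi_2^2\,dx .
\]
The last term is non-positive if $\ga\ge\beta$. If $\ga<\beta$, then $P/\nu\le C$ and it is at most $CB^2$. Since $\|\phi_2\|_{L^\infty}\le CR^\ga$, the bounds \eqref{gn} and \eqref{e2} give
\[
\int|\phi_1|\phi_2^2\,dx\le\|\phi_1\|_{L^\ell}\|\phi_2\|_{L^2}^{2-2/\ell}\|\phi_2\|_{L^\infty}^{2/\ell}\lesssim HB^2 .
\]With $p=2\ell+2$, the same bounds give
\[
\int|\phi_1|^3dx\le\|\phi_1\|_{L^2}^{2-1/\ell}\|\phi_1\|_{L^p}^{1+1/\ell}
\lesssim B^{2-1/\ell}\,\|G\|_{L^2}^{1/\ell}\,\nu(0)^{-1/2}\|G\|_{H^1}\lesssim HB^2 .
\]
Thus $I_1+I_2\lesssim HB^2$. The It\^o correction for the logarithm is $-\frac12d[N]\le0$, so
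\[
L'+2Z^2/B^2\lesssim H\lesssim\sqrt R\,Z+B.
\]
Young's inequality now gives \eqref{logineq}.

By \eqref{intB}, the integral of $B^2$ over an interval of length at most $R^{-\ga}$ is at most $CR^\eta$. By \eqref{logineq} and $|N|\le R^\ep$, the increase of $\log B$ over such an interval is $\lesssim R^{1+\eta}$. For $t\le R^{-\ga}$ we start from time $0$, where $\log B\le R^{1+\eta+\ep}$. For $t>R^{-\ga}$ we start from a time in $[t-R^{-\ga},t]$ at which $B^2\le CR^{\eta+\ga}$, and obtain $\log B(t)\lesssim R^{1+\eta}$. This proves the first part of \eqref{log1} and the bound on $B(1)$.

Integrating \eqref{logineq} and using \eqref{intB}, we get
\[
\int_{t_1}^{t_2}\Big((L')_++\frac{Z^2}{B^2}+RB^2\Big)dt\lesssim R^{1+\eta+\ep}+R^{\ga-11\ep}(t_2-t_1).
\]
This gives \eqref{log2}, because $H\le C(Z^2/B^2+RB^2)$. It also gives the rest of \eqref{log1}, because $\int_0^S|L'|dt=2\int_0^S(L')_+dt+L(0)-L(S)$.
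\end{proof}

We come to the main step, which bounds the flux along particle paths without any estimate on $\na a$.

\begin{lemma}\label{lflux}
For every particle path $X'=u(X,t)$ and all $0\le t_1\le t_2\le S$,
\begin{equation}\label{fl}
\Big|\int_{t_1}^{t_2}G(X(t),t)\,dt\Big|\le R^{m-\ep}+R^{\ga-\ep}(t_2-t_1).
\end{equation}
\end{lemma}
\begin{proof}
Let $b=6(\beta+\ga+1)$, and define the length scale
\[
r(t)\triangleq R^{-b}\exp\big(-\tfrac12(L(t)+\Xi)\big).
\]
This function is absolutely continuous, with $r'/r=-L'/2$. Since $|N|\le\Xi$,
\begin{equation}\label{scale}
R^{-b}e^{-\Xi}\le rB\le R^{-b}.
\end{equation}
We split $G=e^{r^2\Delta}G+(G-e^{r^2\Delta}G)$.

For the first part, apply \eqref{bg} to $G-\ol G$ with $\kappa=R^{-\beta/2}B$. By \eqref{e2} and \eqref{scale},
\begin{equation}\label{low}
\|e^{r^2\Delta}G\|_{L^\infty}\le CB^2+CH(\ell+\Xi)^{1/2}+CR^{\ga-1}\lesssim R^{\ep/2}(H+B^2)+R^{\ga-1}.
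\end{equation}

For the second part, we regard all fields as periodic on $\R^2$ and use the kernel
\[
\Phi_r(y)\triangleq\frac{y}{2\pi|y|^2}\,e^{-|y|^2/4r^2}.
\]
It is curl-free, and $\div\Phi_r$ is the Dirac mass minus the heat kernel at time $r^2$. Hence, by \eqref{flux},
\begin{equation}\label{high}
(G-e^{r^2\Delta}G)(x)=\int_{\R^2}\Phi_r(x-y)\cdot(\rho a)(y)\,dy .
\end{equation}
The kernel satisfies
\[
|\Phi_r|+r|\partial_r\Phi_r|+|y||\na\Phi_r|\le C|y|^{-1}e^{-|y|^2/8r^2}.
\]

Let $v=u-z$. Then $\dot v=a-u\cdot\na z$, which contains no stochastic integral. Define
\[
\psi(t)\triangleq\int_{\R^2}\Phi_{r(t)}(X(t)-y)\cdot(\rho v)(y,t)\,dy .
\]
The measure $\rho\,dy$ is carried by the flow, which is bi-Lipschitz on $[0,S]$. In Lagrangian variables the integrand is absolutely continuous in $t$ for every particle other than $X$, and its derivative is integrable. Differentiating and using \eqref{high}, we obtain
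\begin{equation}\label{psi}
\psi'=(G-e^{r^2\Delta}G)(X,t)+K_1+K_2+K_3,
\end{equation}
where
\begin{gather*}
K_1=-\int_{\R^2}\Phi_r(X-y)\cdot(\rho u\cdot\na z)\,dy,\qquad K_2=r'\int_{\R^2}\partial_r\Phi_r(X-y)\cdot\rho v\,dy,\\
K_3=\int_{\R^2}\big(u^j(X)-u^j(y)\big)\,\partial_j\Phi_r(X-y)\cdot\rho v\,dy .
\end{gather*}

Take $p=8+\log(1/r)$, so that $r^{-2/p}\le e^2$. For periodic $g$ and $\alpha\in\{1,\frac32\}$, H\"older's inequality on unit cells gives
\begin{equation}\label{hold}
\int_{\R^2}|y|^{-\alpha}e^{-|y|^2/8r^2}|g(x-y)|\,dy\le Cr^{2-\alpha-2/p}\|g\|_{L^p}\le Cr^{2-\alpha}\|g\|_{L^p}.
\end{equation}
By \eqref{scale} and \eqref{log1}, $p\le CR^\beta$. Thus \eqref{poin} and $\|z\|_{C^1}\le R^\ep$ give
\[
\|\rho v\|_{L^p}+\|\rho u\cdot\na z\|_{L^p}\le CR^{\beta+2}B .
\]
Using \eqref{hold} with $\alpha=1$ and then \eqref{scale}, we find
\[
|\psi|+|K_1|\le CR^{\beta+2-b},\qquad|K_2|\le CR^{\beta+2-b}|L'| .
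\]
In particular, $\int_0^S|K_2|dt\le C$ by \eqref{log1}. For $K_3$ we use Morrey's inequality $|u(x)-u(y)|\le C\|\na u\|_{L^4}|x-y|^{1/2}$, together with \eqref{e3} and \eqref{hold} for $\alpha=\frac32$:
\[
|K_3|\le CR^{\beta+\ga}(BH)^{1/2}\,r^{1/2}R^{\beta+2}B\le CR^{2\beta+\ga+2-b/2}BH^{1/2}\le C(H+B^2).
\]

Integrating \eqref{psi}, adding \eqref{low} and applying \eqref{log2}, we arrive at
\[
\Big|\int_{t_1}^{t_2}G(X(t),t)\,dt\Big|\lesssim R^{1+\eta+2\ep}+R^{\ga-10\ep}(t_2-t_1).
\]
By \eqref{exps}, this implies \eqref{fl} for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Assume \eqref{boot} on $[0,S]$, and let $\varrho(t)=\rho(X(t),t)$ along a particle path. If $\varrho\ge R/2$ on $[t_1,t]$, then \eqref{theta} and \eqref{fl} give, for large $R$,
\begin{equation}\label{damp}
\theta(\varrho(t))-\theta(\varrho(t_1))\le R^{m-\ep}-cR^\ga(t-t_1).
\end{equation}
Under either law, $cR^{\beta-1}\le\theta'\le CR^{\beta-1}$ on $[R/2,2R]$.

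Suppose that $\varrho(t)>R/2$, and take $t_1$ as small as possible. If $t_1>0$, then $\varrho(t_1)=R/2$, and \eqref{damp} gives $\varrho(t)\le R/2+CR^{1-\ep}\le3R/4$. If $t_1=0$, it gives $\varrho(t)\le R+CR^{1-\ep}\le3R/2$. This improves \eqref{boot}, so by continuity $\rho\le3R/2$ on all of $I$.

The lemmas now apply on every $[0,S]\subset I$. From \eqref{theta} and \eqref{fl} we get $\theta(\varrho(t))\ge\theta(\varrho(0))-CR^\ga$. Since $\theta(\rho)\to-\infty$ as $\rho\to0$, the density has a positive lower bound on $I$. The other bounds in \eqref{concl} follow from \eqref{log1} and \eqref{e1}.

Finally, let $\tau>1$ and $R'=R-R^{1-\beta}$. At $t=1$, the discussion above shows that either $\varrho(1)\le3R/4$, or
\[
\theta(\varrho(1))\le\theta(R)+R^{m-\ep}-cR^\ga\le\theta(R'),
\]
where we used $m\le\ga$ and $\theta(R)-\theta(R')\le C$. Hence $\rho(1)\le R'$. Since $R'/R=1-R^{-\beta}$, Lemmas \ref{len} and \ref{llog} give $\cE(1)\le(R')^\eta$ and $\log B(1)\le(R')^{1+\eta+\ep}$ for large $R$.
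\end{proof}

\section{A Priori Estimates (II): Higher Order Estimates}

We return to the original frame and show that the bounds \eqref{concl} prevent blowup. Set
\[
\mathcal A(t)\triangleq\sup_{[0,t]}\big(\|\rho\|_{L^\infty}+\|1/\rho\|_{L^\infty}+B\big)+\int_0^tZ^2ds,
\]
and let $\mathcal O$ be the event on which $\tau<\infty$ and $\sup_{t<\tau}\mathcal A(t)<\infty$. In this section constants may depend on the data and on the viscosity law. We begin with a stochastic form of Hoff's estimate \cite{H}.

\begin{lemma}\label{lhoff}
Almost surely on $\mathcal O$, we have $\int_0^\tau\|a\|_{H^1}^2dt<\infty$.
\end{lemma}
\begin{proof}
Let $\tau_j=\min\{\tau,j,\inf\{t<\tau:\mathcal A(t)\ge j\}\}$. Apply $d+\partial_i(u^i\,\cdot)\,dt$ to $\rho a=\na G+\mu\na^\bot\omega$. We use \eqref{Geq} and the identity
\[
\partial_i(u^i\partial_lg)=\partial_l(u\cdot\na g+g\div u)-\partial_i(g\,\partial_lu^i)
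\]
with $g=G$ and $g=\omega$. The result is
\[
\rho\,(da+u\cdot\na a\,dt)=\big[\na(\nu\div a)+\mu\na^\bot\curl a+\div\mathsf Q\big]dt+\mu\sum_k\Delta f_k\,dw_k,
\]
where the matrix $\mathsf Q$ satisfies $|\mathsf Q|\le C_j(1+|\na u|^2)$ on $[0,\tau_j)$. By It\^o's formula,
\begin{align*}
dZ^2&+2\int\big(\nu(\div a)^2+\mu(\curl a)^2\big)dx\,dt\\
&=\Big(-2\int\mathsf Q:\na a\,dx+\mu^2\sum_k\int\frac{|\Delta f_k|^2}{\rho}dx\Big)dt+2\mu\sum_k\Big(\int a\cdot\Delta f_k\,dx\Big)dw_k .
\end{align*}
On $[0,\tau_j)$, the proof of \eqref{e3} gives $\|\na u\|_{L^4}^4\le C_j(1+Z^2)$. The drift on the right is therefore at most $\mu\|\na a\|_{L^2}^2+C_j(1+Z^2)$. After localizing and taking expectations, we get $\E\int_0^{\tau_j}\|a\|_{H^1}^2dt\le C_j$. On $\mathcal O$, we have $\tau_j=\tau$ for large $j$.
\end{proof}

\begin{lemma}\label{lcont}
The event $\mathcal O$ has probability zero.
\end{lemma}
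\begin{proof}
Fix a path in $\mathcal O$ for which $g\triangleq1+\|a\|_{H^1}\in L^2(0,\tau)$. Constants may now depend on the path. The momentum $U$ is a martingale with $[U]_t\le Ct$, so we may assume that it is bounded on $[0,\tau)$. Then $\|u\|_{H^1}$ is bounded there too.

By \eqref{flux}, $\|(G,\omega)\|_{W^{1,4}}\le Cg$. Put $y=e+\|\na\theta\|_{L^4}$, and note that $|\na\theta|$ and $|\na\rho|$ are comparable. From $\div u=(G+P)/\nu$ we get
\[
\|(\div u,\omega)\|_{L^\infty}\le Cg,\qquad\|\na^2u\|_{L^4}\le Cgy .
\]
Differentiating \eqref{theta} in space and using \eqref{bkm}, we find
\[
y'\le C(1+\|\na u\|_{L^\infty})y+Cg\le Cg\log(e+g)\,y\log y .
\]
Consequently,
\begin{equation}\label{w14}
\sup_{t<\tau}\|\na\rho\|_{L^4}+\int_0^\tau\|u\|_{W^{2,4}}^2dt<\infty .
\end{equation}

Let $v=u-W$ and $Y=1+\|\rho\|_{H^3}^2+\|v\|_{H^3}^2$. Every function $b(\rho)$ that is smooth on $(0,\infty)$ satisfies $\|\na b(\rho)\|_{L^4}\le C$ and $\|b(\rho)\|_{H^3}\le CY^{1/2}$. Put
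\[
\mathcal R=(1+\|u\|_{W^{2,4}})Y^{1/2}+\|\na^3v\|_{L^4}.
\]
By \eqref{veq} and the Leibniz rule, each second spatial derivative $w$ of $v$ satisfies
\[
w_t-\mu\rho^{-1}\Delta w-b\,\na\div w=F,\qquad b=(\mu+\lambda)/\rho,\qquad\|F\|_{L^2}\le C\mathcal R .
\]
We test this with $-\Delta w$. Since $\Delta w=\na\div w+\na^\bot\curl w$,
\[
\int b\,\na\div w\cdot\Delta w\,dx\ge-\int\curl w\,\na^\bot b\cdot\na\div w\,dx\ge-C\mathcal R\|\na^2w\|_{L^2}.
\]
The continuity equation gives $\frac d{dt}\|\rho\|_{H^3}^2\le CY^{1/2}(\mathcal R+\|\na^4v\|_{L^2})$, and \eqref{veq} gives $\|v_t\|_{L^2}\le C\mathcal R$. We add these estimates and use $\|\na^3v\|_{L^4}^2\le CY^{1/2}\|\na^4v\|_{L^2}$ to obtain
\[
Y'+c\|\na^4v\|_{L^2}^2\le C\big(1+\|u\|_{W^{2,4}}^2\big)Y .
\]
By \eqref{w14}, $Y$ is bounded on $[0,\tau)$. This contradicts Lemma \ref{local}.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th4}}

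Proposition \ref{prop} and Lemma \ref{lcont} show that, almost surely,
\begin{equation}\label{step}
\eqref{hyp}\quad\Longrightarrow\quad\tau>n+1\ \text{ and }\ (\rho,u)(n+1)\in\cS(R-R^{1-\beta}).
\end{equation}
Here and below, membership in $\cS(R)$ refers to the moving frame.

\medskip
\noindent\textbf{Proofs of Theorems \ref{th1} and \ref{th2}.}
For $n<\tau$, let $R_n$ be the smallest $R$ for which \eqref{hyp} holds. It is finite almost surely by \eqref{tail}. Hence \eqref{step} and induction give $\tau=\infty$. Uniqueness is part of Lemma \ref{local}, so Theorem \ref{th1} is proved.

Put $y_n=R_n^\beta$ and $\delta=\ep/\beta$. In the next display, $R_*$ denotes the threshold of Proposition \ref{prop}. Choose $x_0$, depending on the data only through $\|\rho_0\|_{L^\infty}$ and $\|\na u_0\|_{L^2}$, such that the initial state lies in $\cS(x_0^{1/\beta})$. Since $(R-R^{1-\beta})^\beta\le R^\beta-1$, \eqref{step} gives $y_{n+1}\le\max\{R_*^\beta,\,y_n-1,\,\Xi_{n+1}^{1/\delta}\}$. Iterating,
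\[
y_n\le\max\Big\{R_*^\beta,\ x_0-n,\ \max_{0\le k\le n}\big(\Xi_{n-k}^{1/\delta}-k\big)\Big\}.
\]
For $y\ge\max\{R_*^\beta,x_0-n\}$, the tail bound \eqref{tail} now yields
\begin{equation}\label{ytail}
\PP(y_n>y)\le C\sum_{k\ge0}e^{-c(y+k)^{2\delta}}\le Ce^{-cy^{2\delta}/2}.
\end{equation}
By \eqref{concl} and \eqref{e2}, $\cN(n)\le Cy_n$. Also, $\cN(t)\le\cN(n)+\cN(n+1)$ for $t\in[n,n+1]$. Thus \eqref{ytail} proves \eqref{mom} with $t_0=x_0$. It also shows that $\PP(\cN(n)>(\log n)^{1/\delta})$ is summable, and the last assertion of Theorem \ref{th2} follows from the Borel--Cantelli lemma. \hfill$\square$

\medskip
For Theorem \ref{th3} we need a deterministic lemma on oscillations of the density. Under (V), define
\[
h(\rho)\triangleq\exp\Big(-\frac{\rho^\beta}{2\mu\beta}\Big).
\]

\begin{lemma}\label{ldef}
Let $(\rho^j,u^j)$ be paths of strong solutions on a compact time interval $I$. Suppose that $\rho^j$ is bounded in $L^\infty(\T^2\times I)$, and that $u^j$ and $G^j$ are bounded in $L^2(I;H^1)$. Let $\rho$ be the weak limit of $\rho^j$, and $\wl b$ that of $b(\rho^j)$. Then
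\[
\mathcal D\triangleq\int\Big(\wl{\rho\theta}+2\mu\rho\log\frac{\wl h}{\rho}\Big)dx
\]
satisfies, in the sense of distributions,
\begin{equation}\label{def}
\mathcal D'+\int\big(\wl{\rho P}-\rho\wl P\big)dx\le0 .
\end{equation}
\end{lemma}
\begin{proof}
Since $h-\rho h'=h\nu/(2\mu)$, each strong solution satisfies
\[
(\rho\theta)_t+\div(\rho\theta u)=-\rho(G+P),\qquad h_t+\div(hu)=\frac{h}{2\mu}(G+P).
\]
These equations and $\eqref{ns}_1$ show that $\rho^j$, $\rho^j\theta(\rho^j)$ and $h(\rho^j)$ are compact in $C(I;H^{-1})$. Along a subsequence, $u^j\rightharpoonup u$ and $G^j\rightharpoonup G^\infty$ in $L^2(I;H^1)$. We may therefore pass to the limit in all the products. This gives $\rho_t+\div(\rho u)=0$ and
\[
\wl{\rho\theta}_t+\div(\wl{\rho\theta}u)=-\rho G^\infty-\wl{\rho P},\qquad
\wl h_t+\div(\wl hu)=\frac{\wl hG^\infty+\wl{hP}}{2\mu}.
\]
The function $\wl h$ has a positive lower bound. Applying Lemma \ref{ren} to $\rho\log\wl h$ and to $\rho\log\rho$, we get
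\[
2\mu\frac d{dt}\int\rho\log\frac{\wl h}\rho\,dx=\int\rho\Big(G^\infty+\frac{\wl{hP}}{\wl h}\Big)dx .
\]
The flux thus cancels in $\mathcal D'$:
\[
\mathcal D'=-\int\Big(\wl{\rho P}-\rho\frac{\wl{hP}}{\wl h}\Big)dx .
\]
Since $h$ decreases and $P$ increases, Chebyshev's inequality for the Young measure of $\rho^j$ gives $\wl{hP}\le\wl h\wl P$. This proves \eqref{def}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}.}
We apply the Krylov--Bogoliubov method on the space of trajectories. As in \cite{BFHM}, stationarity will be used to remove the defect.

Let $(\rho,u)$ be the global solution with data $(1,0)$. By uniqueness, $\rho$ is even and $u$ is odd, so $\|u\|_{H^1}\le C\|\na u\|_{L^2}$. Extend the solution by $(1,0)$ for $t<0$, and extend $W$ to a two-sided Wiener process. Let $s_j$ be uniformly distributed on $[0,j]$ and independent of $W$, and put
\[
(\rho^j,u^j)=(\rho,u)(\cdot+s_j),\qquad W^j=W(\cdot+s_j)-W(s_j).
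\]
Consider the random element
\[
\mathcal Y^j=\big(\rho^j,\ \rho^j\theta(\rho^j),\ h(\rho^j),\ P(\rho^j),\ \rho^jP(\rho^j),\ u^j,\ W^j\big).
\]
Its last entry lies in $C(\R;H^4)$, with locally uniform convergence, and the others lie in $H^{-1}_{loc}(\T^2\times\R)$. To $\mathcal Y^j$ we adjoin $s_j\in[0,\infty]$ and $(\cN(n+s_j))_{n\in\mathbb Z}\in\R^{\mathbb Z}$. All these spaces are Polish, and the joint laws are tight by \eqref{mom}.

By Skorokhod's theorem, after passing to a subsequence and changing the probability space, we may assume that all these variables converge almost surely, with $s_j\to\infty$. From now on, write the limit of $\mathcal Y^j$ as
\[
\big(\rho,\wl{\rho\theta},\wl h,\wl P,\wl{\rho P},u,W\big).
\]
Time shifts act continuously, and the laws of $s_j$ and $s_j+s$ differ by at most $2|s|/j$ in total variation. Hence the law of the whole limit is shift invariant. The law of $W^j$ is the Wiener law for every $j$. The independence in property (2) also holds for every $j$, and it is preserved under convergence in law.

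Almost every sample satisfies the assumptions of Lemma \ref{ldef} on each compact interval, for large $j$, because each $\cN(n+s_j)$ converges. Both $\mathcal D$ and the integral in \eqref{def} are bounded by powers of $\lim_j\cN(n+s_j)$ on $[n,n+1]$. By Fatou's lemma and \eqref{mom}, these limits have all moments. We may therefore test \eqref{def} with $0\le\varphi\in C_c^\infty(\R)$ and take expectations. Shift invariance gives
\[
\E\iint\varphi\,\big(\wl{\rho P}-\rho\wl P\big)dx\,dt\le\E\int\varphi'\,\mathcal D\,dt=0 .
\]
On the other hand, almost surely,
\[
\iint\varphi\,\big(\wl{\rho P}-\rho\wl P\big)dx\,dt=\lim_j\iint\varphi\,\big(P(\rho^j)-P(\rho)\big)(\rho^j-\rho)\,dx\,dt,
\]
and the last integrand is at least $\varphi|\rho^j-\rho|^{\ga+1}$. Thus $\rho^j\to\rho$ in $L^p_{loc}$ for all finite $p$, almost surely. In particular, $G^j\rightharpoonup\nu(\rho)\div u-P(\rho)$.

The shifted triples solve \eqref{path} for $t>-s_j$. This equation shows that $\rho^j(u^j-W^j)$ converges in $C(I;H^{-1})$ for each compact $I$. Since $u^j\rightharpoonup u$ in $L^2(I;H^1)$, every term of \eqref{path} and of the continuity equation passes to the limit. Finally, weak lower semicontinuity bounds $\cN(n)$ for the limit by $\lim_j\cN(n+s_j)$. This gives property (1), and Fatou's lemma gives $\E\exp(\cN(0)^\delta)<\infty$. \hfill$\square$

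\medskip
\noindent\textbf{Proof of Theorem \ref{th4}.}
Here $\beta=2\ga$ and $R=\nu^{1/\beta}$, and we put $\delta=\ep/\beta$. The initial density and kinetic energy do not depend on $\nu$. The quantity $B(0)^2$ may be of order $\nu$, but, as in \cite{LX}, only its logarithm matters:
\[
\log B(0)\le\log\nu+C\big(\|\rho_0\|_{L^\infty},\|\na u_0\|_{L^2}\big).
\]
Thus, for large $\nu$, the level $R$ exceeds the threshold of Proposition \ref{prop} and the initial state lies in $\cS(R)$.

Since $\cS(R-R^{1-\beta})\subset\cS(R)$, we can iterate \eqref{step} at this fixed level as long as $\Xi_n\le R^\ep=\nu^\delta$. By \eqref{tail},
\[
\PP(\tau\le T)\le\sum_{0\le n\le T}\PP(\Xi_n>\nu^\delta)\le C(1+T)e^{-c\nu^{2\delta}}.
\]
For $T=e^{\nu^\delta}$ and $\nu$ large, the right-hand side is at most $e^{-\nu^\delta}$. \hfill$\square$

\end{document}
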